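# The Lempert function for non-convex complex ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Lempert function of the ellipsoid $\{|z_1|^2+|z_2|^{2m}<1\}$ for all pairs of points and all $m>0$. For $m<\frac12$, the formula of Pflug and Zwonek for the Kobayashi metric is the limit of ours on the diagonal. The result also determines the Lempert function of an arbitrary complex ellipsoid when one point lies on a coordinate axis. For arbitrary ellipsoids we prove the conjecture of Pflug and Zwonek on boundary zeros of extremal discs, and we give a second-order test for local extremality.

## 1. Introduction

Throughout, $E\subset\mathbb C$ is the open unit disk, $\mathbb B_n\subset\mathbb C^n$ is the unit ball, and $\rho(a,b):=|a-b|/|1-\bar ab|$. The *Lempert function* and the *Kobayashi metric* of a bounded domain $D\subset\mathbb C^n$ are
$$
\begin{aligned}
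\ell_D(z,w)&:=\inf\{\rho(\lambda_1,\lambda_2):\varphi\in\mathcal O(E,D),\ \varphi(\lambda_1)=z,\ \varphi(\lambda_2)=w\},\\
\kappa_D(z;X)&:=\inf\{|\alpha|:\varphi\in\mathcal O(E,D),\ \varphi(0)=z,\ \alpha\varphi'(0)=X\}.
\end{aligned}
$$
If $D$ is taut, both infima are attained and $\ell_D$ is continuous (see [JP]). Moreover, $\kappa_D(z;X)=\lim_{\delta\to0}\ell_D(z,z+\delta X)/|\delta|$ (see [Pa2]). Thus a formula for $\ell_D$ contains a formula for $\kappa_D$.

Fix two *nodes* $\lambda_1,\lambda_2\in E$, possibly equal. The *data* of a mapping $f$ holomorphic near the nodes are $f(\lambda_1)$ and
$$
\Delta f:=\frac{f(\lambda_2)-f(\lambda_1)}{\lambda_2-\lambda_1}\qquad(\Delta f:=f'(\lambda_1)\text{ if }\lambda_1=\lambda_2).
$$
A *competitor* of $\varphi\in\mathcal O(E,D)$ is a holomorphic disc with the same data whose image is relatively compact in $D$. We call $\varphi$ *extremal for* $(\lambda_1,\lambda_2)$ if it has no competitor. For distinct nodes this means that $\varphi$ realizes $\ell_D(\varphi(\lambda_1),\varphi(\lambda_2))$. For equal nodes it means that $\varphi$ realizes the Kobayashi metric, i.e. it is a $\kappa$-geodesic (cf. [E], Lemma 20). We call $\varphi$ *locally extremal* if some neighborhood of $\varphi$ in the supremum norm contains no competitor.

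We study the *complex ellipsoids*
$$
\mathcal E(p):=\{z\in\mathbb C^n:|z_1|^{2p_1}+\dots+|z_n|^{2p_n}<1\},\qquad p_j>0,\ n\ge2 .
$$
They are taut, and $\mathcal E(p)$ is convex exactly when all $p_j\ge\frac12$. Consider the discs
$$
\varphi_j=e^{i\theta_j}B_j^{r_j}\chi_j^{1/p_j},\qquad
B_j(\lambda):=\frac{\lambda-\alpha_j}{1-\bar\alpha_j\lambda},\qquad
\chi_j(\lambda):=a_j\frac{1-\bar\alpha_j\lambda}{1-\bar\alpha_0\lambda},\tag{1}
$$
where $\theta_j\in\mathbb R$, $a_j>0$, $\alpha_0\in E$, $\alpha_j\in\bar E$, $r_j\in\{0,1\}$, $r_j=0$ if $|\alpha_j|=1$, and
$$
\alpha_0=\sum_{j=1}^na_j^2\alpha_j,\qquad 1+|\alpha_0|^2=\sum_{j=1}^na_j^2(1+|\alpha_j|^2).\tag{2}
$$
This family is invariant under automorphisms of $E$.

**Theorem 1** (see [E], Theorem 4, and [JPZ]; cf. [W]). *Every extremal disc in $\mathcal E(p)$ with no identically vanishing component is of the form (1) with (2). If $\mathcal E(p)$ is convex, then every non-constant disc of this form is extremal for every pair of nodes.*

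Pflug and Zwonek [PZ] showed that the second statement fails without convexity. They conjectured that no $\kappa$-geodesic has $|\alpha_j|=1$ for an index with $p_j<\frac12$. They also suggested that the discs (1) are exactly the local extremals. We prove the conjecture and disprove the suggestion.

For a disc (1) and given nodes, let $J$ be the set of those $j$ for which $r_j=1$, $p_j\ne1$ and $\alpha_j\notin\{\lambda_1,\lambda_2\}$. Put
$$
\nu_j:=a_j^2(1-|\alpha_j|^2),\qquad
\nu_0:=1-\sum_{j=1}^na_j^2+\sum_{j\notin J}r_j\nu_j,\qquad
\varepsilon_j:=\frac{(\lambda_1-\alpha_j)(\lambda_2-\alpha_j)}{(1-\alpha_j\bar\lambda_1)(1-\alpha_j\bar\lambda_2)} .
$$
We shall see that $\nu_0>0$ whenever the $\alpha_j$ are not all equal.

**Proposition 2.** *Let $\varphi:E\to\mathcal E(p)$ be of the form (1) with (2), and let $\lambda_1,\lambda_2\in E$.*

*(a) If $p_j<\frac12$ and $|\alpha_j|=1$ for some $j$, then $\varphi$ is not extremal for $(\lambda_1,\lambda_2)$.*

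*(b) Assume that all $|\alpha_j|<1$ and that $\nu_0>0$. Define a real quadratic form on $\mathbb C^J$ by*
$$
Q(\xi):=\frac1{\nu_0}\Big|\sum_{j\in J}\xi_j\Big|^2+\sum_{j\in J}\frac1{\nu_j}\Big(|\xi_j|^2-\frac{1-p_j}{p_j}\operatorname{Re}(\varepsilon_j\xi_j^2)\Big).
$$
*If $Q$ is positive definite, then $\varphi$ is locally extremal for $(\lambda_1,\lambda_2)$. If $Q$ takes a negative value, then $\varphi$ is a limit of competitors, uniformly in a neighborhood of $\bar E$.*

**Corollary 3.** *Let $m<\frac12$, $q\in\partial\mathcal E(1,m)$ and $c:=|q_2|^{2m}\in(0,1)$. The disc $\lambda\mapsto\lambda q$ is locally extremal for $(\lambda_1,\lambda_2)$ if $(1-m)(1-c)|\lambda_1\lambda_2|<m$. It is not locally extremal if $(1-m)(1-c)|\lambda_1\lambda_2|>m$.*

We turn to explicit formulas. The Kobayashi metric of $\mathcal E(1,m)$ was found in [BFKKMP] for $m\ge\frac12$ and in [PZ], Theorem 4, for $m<\frac12$. These formulas were carried over to $\mathcal E(1,\dots,1,m)$ in [BMV] and [BM]. All of these results are infinitesimal. Concerning two distinct points, Zwonek ([Z], Theorem 4.1.1; see also [W]) proved that every non-convex ellipsoid contains a linear disc which is not extremal for some pair of its points. As far as we know, the Lempert function has not been computed for all pairs of points in any non-convex ellipsoid.

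Let $m>0$ and $k:=\frac1m-1$. For $\zeta\in E$ the automorphism
$$
\Phi_\zeta(z):=\Big(\frac{z_1-\zeta}{1-\bar\zeta z_1},\ \frac{(1-|\zeta|^2)^{1/(2m)}z_2}{(1-\bar\zeta z_1)^{1/m}}\Big)
$$
of $\mathcal E(1,m)$ sends $(\zeta,0)$ to the origin. For distinct $z,w\in\mathcal E(1,m)$ consider the following conditions on $\zeta\in E$:
$$
w_2(z_1-\zeta)(1-\bar\zeta z_1)^k=z_2(w_1-\zeta)(1-\bar\zeta w_1)^k,\tag{3}
$$
$$
k\,\rho(\zeta,z_1)\,\rho(\zeta,w_1)\le1.\tag{4}
$$
Equation (3) says that $\Phi_\zeta(z)$ and $\Phi_\zeta(w)$ are linearly dependent. Given a solution, write $\Phi_\zeta(z)=\lambda_1q$ and $\Phi_\zeta(w)=\lambda_2q$ with $q\in\partial\mathcal E(1,m)$, and put
$$
\ell_1:=\rho(\lambda_1,\lambda_2).
$$
Next let $\omega(z,w):=z_2\bar w_2(1-z_1\bar w_1)^{-1/m}$, and define $\ell_2\in[0,1)$ by
$$
1-\ell_2^2=\big(1-\rho(z_1,w_1)^2\big)\,\frac{(1-\omega(z,z)^m)(1-\omega(w,w)^m)}{|1-\omega(z,w)^m|^2}.\tag{5}
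$$
All powers here are principal, with $\operatorname{Arg}\in(-\pi,\pi]$. Our main result is the following.

**Theorem 4.** *Let $z,w\in\mathcal E(1,m)$ be distinct and write $\ell:=\ell_{\mathcal E(1,m)}(z,w)$. If $z_2=w_2=0$, then $\ell=\rho(z_1,w_1)$. Otherwise:*

*(i) If $m<\frac12$, then the system (3), (4) has at most one solution $\zeta\in E$, and*
$$
\ell=\begin{cases}\min\{\ell_1,\ell_2\}&\text{if it has a solution,}\\ \ell_2&\text{if it has none.}\end{cases}
$$

*(ii) If $m\ge\frac12$, then $\ell=\ell_1$ for any solution of (3), and $\ell=\ell_2$ if (3) has no solution.*

To compare this with [PZ], take $z=(0,b)$, $w=z+\delta(X,1)$ and let $\delta\to0$. After division by $\delta$, equation (3) becomes $\zeta+bX(1+k|\zeta|^2)=0$. For $t=|\zeta|^2$ this gives
$$
\Big(\frac{b|X|}m\Big)^2=\frac t{(m+(1-m)t)^2},
$$
and (4) selects the smaller root, which is the parameter $t$ of [PZ]. The number $|\lambda_1|$ becomes the root $x$ of $x^{2m}-tx^{2m-2}=(1-t)b^{2m}$. Finally, $\ell_1/|\delta|$ and $\ell_2/|\delta|$ become the two branches $\kappa_1$ and $\kappa_2$ of their Theorem 4.

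Part (i) of the next corollary decides which of $\ell_1,\ell_2$ is the smaller one. For $\mathcal E(1,m)$ it turns the result of [Z] into an exact criterion. Part (ii) has no infinitesimal counterpart, since by [PZ] there are at most two $\kappa$-geodesics for a given point and direction.

**Corollary 5.** *Let $m<\frac12$.*

*(i) Let $q,c$ be as in Corollary 3 and put $K(s):=1-c+c\,\frac{1-s^m}{1-s}$. The disc $\lambda\mapsto\lambda q$ is extremal for $\lambda_1\ne\lambda_2$ if and only if*
$$
(1-m)(1-c)|\lambda_1\lambda_2|\le m\qquad\text{and}\qquad|K(\lambda_1\bar\lambda_2)|^2\ge K(|\lambda_1|^2)K(|\lambda_2|^2).
$$

*(ii) Up to automorphisms of $E$, two distinct points $z,w$ are joined by at most three extremal discs, and by at most two unless $\omega(z,w)$ is a negative real number. For every $m<\frac12$ there is a pair with exactly three.*

Theorem 4 also determines the Lempert function of every ellipsoid when one of the points lies on an axis.

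**Corollary 6.** *Let $p$ be arbitrary, let $z=(0,\dots,0,b)$ and $w$ be points of $\mathcal E(p)$, and let $0<\sigma<1$. Put $H:=\sigma\big(\sum_{j<n}|w_j/\sigma|^{2p_j}\big)^{1/2}$. Then $\ell_{\mathcal E(p)}(z,w)\le\sigma$ if and only if*
$$
(H,w_n)\in\mathcal E(1,p_n)\qquad\text{and}\qquad\ell_{\mathcal E(1,p_n)}\big((0,b),(H,w_n)\big)\le\sigma .
$$

We do not obtain a formula for arbitrary pairs of points in a general $\mathcal E(p)$.

The idea of removing Blaschke factors and then taking powers of the components comes from [PZ]. We use it to pass to the ball, where the effect of moving or creating a zero can be read off from a Pick matrix. Local extremality of stationary discs in smooth strongly pseudoconvex domains was studied by Pang [Pa1].

## 2. Proof of Proposition 2

Fix the nodes. Let $N(\lambda,\mu)$ be holomorphic in $(\lambda,\bar\mu)$ for $\lambda,\mu$ near the nodes. Taking its data in both variables gives a $2\times2$ matrix $[N]$. In particular,
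$$
\big[f(\lambda)\overline{g(\mu)}\big]=\begin{pmatrix}f(\lambda_1)\\ \Delta f\end{pmatrix}\begin{pmatrix}\overline{g(\lambda_1)}&\overline{\Delta g}\end{pmatrix}.
$$
The matrix of a product depends only on the matrices of the factors. A polynomial of degree at most one in each of $\lambda,\bar\mu$ is determined by its matrix.

We need a quantitative form of the two-point Pick theorem for the ball. By an *affine function* we mean a polynomial of degree at most one.

**Lemma 7.** *Let $\psi=L/L_0$, where $L=(L_1,\dots,L_n)$, all $L_j$ are affine, $L_0$ has no zeros in $\bar E$, and*
$$
L_0(\lambda)\overline{L_0(\mu)}-\langle L(\lambda),L(\mu)\rangle=\nu(1-\lambda\bar\mu),\qquad\nu>0.\tag{6}
$$
*Let $u$ be a $\mathbb C^n$-valued mapping, holomorphic near the nodes, whose data are sufficiently close to those of $\psi$. Put*
$$
M:=\Big[L_0(\lambda)\overline{L_0(\mu)}\,\frac{1-\langle u(\lambda),u(\mu)\rangle}{1-\lambda\bar\mu}\Big].
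$$
*Then there is a holomorphic $\tilde\psi$ on $E$ with the data of $u$ and with $\sup_E\|\tilde\psi\|<1$ if and only if $\det M>0$. In that case one may take $\tilde\psi=\tilde L/\tilde L_0$, with all $\tilde L_j$ affine, such that*
$$
\tilde L_0=L_0+O(|M_{21}|+\det M),\qquad\sup_E\|\tilde\psi\|^2\le1-C\det M.
$$
*The constant $C>0$ and the implied constant do not depend on $u$.*

*Proof.* The matrix $S:=[L_0(\lambda)\overline{L_0(\mu)}/(1-\lambda\bar\mu)]$ is positive definite. If $\|\tilde\psi\|^2\le1-\epsilon$ on $E$, then the Pick kernel $(1-\epsilon-\langle\tilde\psi(\lambda),\tilde\psi(\mu)\rangle)/(1-\lambda\bar\mu)$ is positive semidefinite (see [AM]). Hence $M\ge\epsilon S$, which proves necessity.

Suppose that $\det M>0$. By (6), $M$ is close to $\operatorname{diag}(\nu,0)$, so it is positive definite. The equation $\det(M-\epsilon S)=0$ has two positive roots with product $\det M/\det S$. The larger one is close to $\nu S_{22}/\det S$. Hence the smaller one, which we call $\epsilon$, is comparable to $\det M$. The matrix $M-\epsilon S$ has rank one, so
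$$
M-\epsilon S=\big[\nu'g(\lambda)\overline{g(\mu)}\big],\qquad g(\lambda)=1+\eta(\lambda-\lambda_1),
$$
where $\nu'$ is close to $\nu$ and $\eta=O(|M_{21}|+\det M)$.

Let $\tilde L_0$ be the affine function with the data of $L_0/g$, and let $\tilde L$ be affine with the data of $\tilde L_0u$. Multiplying the kernels in the last identity by $(1-\lambda\bar\mu)/(g(\lambda)\overline{g(\mu)})$, we see that
$$
(1-\epsilon)\tilde L_0(\lambda)\overline{\tilde L_0(\mu)}-\langle\tilde L(\lambda),\tilde L(\mu)\rangle\qquad\text{and}\qquad\nu'(1-\lambda\bar\mu)
$$
have the same matrix. Therefore they coincide. Putting $\mu=\lambda$ gives $\|\tilde L/\tilde L_0\|^2\le1-\epsilon$ on $E$. $\square$

*Proof of Proposition 2.* We may assume that all $\theta_j=0$. Put $L_0(\lambda):=1-\bar\alpha_0\lambda$ and $\nu:=1-\sum a_j^2$. By (2), the mapping $\chi=(\chi_1,\dots,\chi_n)$ satisfies the identity in (6) with this $\nu$, and
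$$
\sum_{j=1}^na_j^2|\alpha_j-\alpha_0|^2=\nu(1-|\alpha_0|^2).
$$
Thus $\nu>0$ unless all $\alpha_j$ equal $\alpha_0$.

(a) Suppose that $|\alpha_1|=1$ and $m:=p_1<\frac12$. Then $\nu>0$, and Lemma 7 applies to $\psi=\chi$. We shall create a zero of the first component near $\alpha_1$. For small $t>0$ put
$$
x(\lambda):=\frac{1+\bar\alpha_1\lambda}{1-\bar\alpha_1\lambda},\qquad b_t:=\frac{1-tx}{1+tx}\in\operatorname{Aut}E .
$$
Near the nodes define $F:=b_t^{-m}=\exp(2m\operatorname{artanh}tx)$ and $u:=(F\chi_1,\chi_2,\dots,\chi_n)$.

Write $X=x(\lambda)$ and $Y=\overline{x(\mu)}$. Since
$$
X+Y=\frac{2(1-\lambda\bar\mu)}{(1-\bar\alpha_1\lambda)(1-\alpha_1\bar\mu)},
$$
we have $M=[\nu-2a_1^2N]$, where
$$
\begin{aligned}
N&:=\frac{F(\lambda)\overline{F(\mu)}-1}{X+Y}\\
&=2mt+2m^2t^2(X+Y)+t^3\Big(\frac{2m}3(X^2-XY+Y^2)+\frac{4m^3}3(X+Y)^2\Big)+O(t^4).
\end{aligned}
$$
Only terms involving both variables contribute to $M_{22}$. Hence $M_{11}=\nu+O(t)$, $M_{21}=O(t^2)$ and
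$$
M_{22}=\tfrac43a_1^2\,m(1-4m^2)\,|\Delta x|^2\,t^3+O(t^4).
$$
As $m<\frac12$ and $\Delta x\neq0$, the determinant of $M$ is positive and comparable to $t^3$.

Lemma 7 gives $\tilde\psi=\tilde L/\tilde L_0$ with the data of $u$, with $\sup\|\tilde\psi\|^2\le1-C't^3$ for some $C'>0$, and with $\tilde L_0=L_0+O(t^2)$. Since $\tilde L$ has the data of $\tilde L_0u$, we get $\tilde L_j=L_j+O(t^2)$ for $j\ge2$, and
$$
\tilde L_1(\lambda)=a_1\big(1+2mt-(1-2mt)\bar\alpha_1\lambda\big)+O(t^2).
$$
So $\tilde\psi_1$ has no zeros in $\bar E$.

A component $\tilde\psi_j$ with $j\ge2$ may have one zero $\gamma\in E$, but then $1-|\gamma|=O(t^2)$. Its Blaschke factor is $(1-sy)/(1+sy)$, where
$$
s:=\frac{1-|\gamma|}{1+|\gamma|}=O(t^2),\qquad y(\lambda):=\frac{\gamma+|\gamma|\lambda}{\gamma-|\gamma|\lambda}.
$$
Replace this factor by the singular inner function $e^{-2sy}$. The boundary modulus of $\tilde\psi_j$ is unchanged almost everywhere. On compact subsets of $E$ the function changes by a factor $1+O(t^6)$. We restore its data by multiplying by $e^P$, where $P$ is affine and $P=O(t^6)$.

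The resulting mapping, still denoted by $\tilde\psi$, has zero-free components and the data of $u$. It satisfies
$$
\sup_E\|\tilde\psi\|^2\le(1-C't^3)(1+O(t^6))<1,
$$
and it tends to $\chi$ locally uniformly as $t\to0$. Choose the branches of $\log\tilde\psi_j$ which tend to $\log\chi_j$. Then
$$
\big(b_t\tilde\psi_1^{1/p_1},\ B_2^{r_2}\tilde\psi_2^{1/p_2},\ \dots,\ B_n^{r_n}\tilde\psi_n^{1/p_n}\big)
$$
is a competitor of $\varphi$.

(b) Put $\psi_j:=\chi_j$ for $j\in J$ and $\psi_j:=B_j^{r_j}\chi_j$ for $j\notin J$. In view of the identity
$$
1-B_j(\lambda)\overline{B_j(\mu)}=\frac{(1-|\alpha_j|^2)(1-\lambda\bar\mu)}{(1-\bar\alpha_j\lambda)(1-\alpha_j\bar\mu)},\tag{7}
$$
the mapping $\psi$ satisfies (6) with $\nu_0$ in place of $\nu$.

This time we move the existing zeros. For small $\beta\in\mathbb C^J$ and $j\in J$ let
$$
\tilde B_j:=\frac{B_j-\beta_j}{1-\bar\beta_jB_j},\qquad
F_j:=\Big(\frac{B_j}{\tilde B_j}\Big)^{p_j}=\Big(\frac{1-\bar\beta_jB_j}{1-\beta_j/B_j}\Big)^{p_j},
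$$
where $F_j$ is defined near the nodes. Let $u^\beta$ have the components $F_j\psi_j$ for $j\in J$ and $\psi_j$ for $j\notin J$.

If $\tilde\psi$ is uniformly close to $\psi$ and has the data of $u^\beta$, define
$$
\tilde\varphi_j:=\begin{cases}\tilde B_j\tilde\psi_j^{1/p_j}&\text{if }j\in J,\\ \tilde\psi_j&\text{if }p_j=1,\\ B_j^{r_j}\big(\tilde\psi_j/B_j^{r_j}\big)^{1/p_j}&\text{otherwise.}\end{cases}\tag{8}
$$
In the last case $r_j=1$ can occur only when $\alpha_j$ is a node, and then $\tilde\psi_j(\alpha_j)=0$. By the maximum principle, each function raised to a power in (8) is uniformly close to $\chi_j$, which has no zeros in $\bar E$. So $\tilde\varphi$ is well defined and close to $\varphi$, and it has the data of $\varphi$.

Conversely, every $\tilde\varphi$ that is uniformly close to $\varphi$ and has its data arises in this way. Indeed, for $j\in J$ Rouché's theorem shows that $\tilde\varphi_j$ has exactly one zero $\gamma_j$, which is close to $\alpha_j$. We put $\beta_j:=B_j(\gamma_j)$ and solve (8) for $\tilde\psi$.

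The functions $\sum|\tilde\varphi_j|^{2p_j}$ and $\|\tilde\psi\|^2$ have the same boundary values almost everywhere, hence the same supremum on $E$. By Lemma 7, everything now depends on the sign of $\det M$ for $u=u^\beta$. By (7),
$$
M=\Big[\nu_0-\sum_{j\in J}\nu_jN_j\Big],\qquad N_j:=\frac{F_j(\lambda)\overline{F_j(\mu)}-1}{1-B_j(\lambda)\overline{B_j(\mu)}} .
$$
Fix $j\in J$ and write $s=B_j(\lambda)\overline{B_j(\mu)}$, $X=\beta_j/B_j(\lambda)$ and $Y=\bar\beta_j/\overline{B_j(\mu)}$. Then
$$
\log\big(F_j(\lambda)\overline{F_j(\mu)}\big)=p_j\sum_{l\ge1}\frac{(1-s^l)(X^l+Y^l)}l ,
$$
so that
$$
N_j=p_j(X+Y)+\frac{p_j}2(1+s)(X^2+Y^2)+\frac{p_j^2}2(1-s)(X+Y)^2+O(|\beta|^3).
$$
Since $sXY=|\beta_j|^2$ is constant, the quadratic terms depending on both variables are
$$
\tfrac12p_j(1-p_j)\,s\,(X^2+Y^2)+p_j^2XY .
$$
Put $P_j:=B_j(\lambda_1)B_j(\lambda_2)$ and
$$
\delta_j:=\Delta B_j=\frac{1-|\alpha_j|^2}{(1-\bar\alpha_j\lambda_1)(1-\bar\alpha_j\lambda_2)}.
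$$
Then $\Delta(1/B_j)=-\delta_j/P_j$ and $P_j\bar\delta_j/\delta_j=\varepsilon_j$. In the coordinates $\xi_j:=\nu_jp_j\delta_j\beta_j/P_j$ we obtain
$$
M_{11}=\nu_0+O(|\xi|),\qquad M_{21}=\sum_{j\in J}\xi_j+O(|\xi|^2),
$$
$$
M_{22}=\sum_{j\in J}\frac1{\nu_j}\Big(\frac{1-p_j}{p_j}\operatorname{Re}(\varepsilon_j\xi_j^2)-|\xi_j|^2\Big)+O(|\xi|^3).
$$
Consequently
$$
\det M=-\nu_0Q(\xi)+O(|\xi|^3).
$$
If $Q$ is positive definite, then $\det M\le0$ for all small $\beta$, so there is no competitor near $\varphi$. If $Q(\xi)<0$, then $\det M>0$ at $t\xi$ for small $t>0$. Lemma 7 and (8) then give competitors, and these tend to $\varphi$ uniformly near $\bar E$ as $t\to0$. $\square$

*Proof of Corollary 3.* Here all $\alpha_j=0$, $r_1=r_2=1$, $a_1^2=1-c$ and $a_2^2=c$. If $\lambda_1\lambda_2=0$, then $J=\emptyset$ and $\nu_0=1$, so the disc is locally extremal. Otherwise $J=\{2\}$, $\nu_0=1-c$, $\nu_2=c$, and
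$$
c\,Q(\xi)=\frac{|\xi|^2}{1-c}-\frac{1-m}m\operatorname{Re}(\lambda_1\lambda_2\xi^2).
$$
Apply Proposition 2(b). $\square$

## 3. Proof of Theorem 4

We shall normalize the points by means of the mappings $\Phi_a$ and rotations of the coordinates. These act on the first coordinate by automorphisms of $E$. By the identity (7) they preserve $\omega$, and hence $\ell_2$. Two automorphisms sending the same point to the origin differ by a linear map, by Cartan's theorem. So the solutions of (3), and those of (3), (4), are transformed together with the first coordinate, and $\ell_1$ is preserved.

**Lemma 8.** *Let $m<\frac12$, $z\ne w$ and $(z_2,w_2)\ne(0,0)$. Then the system (3), (4) has at most one solution.*

*Proof.* If $z_2=0$ or $z_1=w_1$, then (3) forces $\zeta=z_1$. If $w_2=0$, it forces $\zeta=w_1$. In the remaining case we may assume that $z_1=s$ and $w_1=-s$ with $0<s<1$. Then (3) reads
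$$
\Lambda(\zeta):=\frac{\zeta-s}{\zeta+s}\Big(\frac{1-s\bar\zeta}{1+s\bar\zeta}\Big)^k=\frac{z_2}{w_2}.
$$
Write
$$
t_1=\tanh d_1:=\rho(\zeta,s),\qquad t_2=\tanh d_2:=\rho(\zeta,-s),\qquad\tanh d_0:=\rho(s,-s).
$$
It suffices to show that $\Lambda$ is injective on $\{kt_1t_2\le1,\ |\Lambda|=R\}$ for every $R\in(0,\infty)$. Since $\Lambda(-\zeta)=1/\Lambda(\zeta)$, we may assume that $R\le1$. Let $\Gamma$ be the part of this set lying in $E^+:=\{\zeta\in E:\operatorname{Im}\zeta\ge0\}$.

We first describe $\Gamma$. The map $\zeta\mapsto(d_1,d_2)$ is a homeomorphism of $E^+$ onto the half-strip $\{|d_1-d_2|\le d_0\le d_1+d_2\}$. It is a diffeomorphism of the interiors, and it sends $[-s,s]$ onto the side $d_1+d_2=d_0$. We have
$$
|\zeta-s|=T\sinh d_1,\qquad|1-s\bar\zeta|=T\cosh d_1,\qquad T:=\sqrt{(1-s^2)(1-|\zeta|^2)},
$$
and similarly for $-s$ and $d_2$. Hence
$$
|\Lambda|=f(d_1)/f(d_2),\qquad f(d):=\sinh d\,\cosh^kd .
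$$
The equation $f(d_1)=Rf(d_2)$ defines $d_1\le d_2$ as a smooth increasing function of $d_2\in(0,\infty)$, with
$$
1-d_1'=\frac{(t_2-t_1)(1-kt_1t_2)}{t_2(1+kt_1^2)} .
$$
Along this curve $t_1t_2$ increases strictly from $0$ to $1$. As $k>1$, condition (4) selects an interval $0<d_2\le d^*$. On this interval $d_1+d_2$ increases strictly. The difference $d_2-d_1$ increases strictly if $R<1$ and vanishes if $R=1$.

Therefore $\Gamma$ is empty, or a single point of $(-s,s)$, or a compact arc starting at a point $x\in(-s,s)$. Only the last case needs attention. In that case $kt_1t_2<1$ on $\Gamma$, except possibly at its final point. Away from its endpoints, $\Gamma$ is smooth and lies in $\{\operatorname{Im}\zeta>0\}$.

Next consider the continuous argument of $\Lambda$ on $E^+\setminus\{\pm s\}$ given by
$$
A(\zeta):=\arg\frac{\zeta-s}{\zeta+s}+k\arg\frac{1-s\bar\zeta}{1+s\bar\zeta},
$$
with both arguments taken in $[0,\pi]$. We have $A\ge0$ everywhere, $A>0$ off the real axis, and $A=\pi$ on $(-s,s)$. Moreover,
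$$
\frac{\partial\log\Lambda}{\partial\zeta}=\frac{2s}{\zeta^2-s^2},\qquad\frac{\partial\log\Lambda}{\partial\bar\zeta}=\frac{-2ks}{1-s^2\bar\zeta^2}.
$$
The modulus of the second derivative is $kt_1t_2$ times that of the first. So $(\log|\Lambda|,A)$ is a local diffeomorphism where $kt_1t_2<1$, and $A$ is strictly monotone along $\Gamma$. At the starting point,
$$
\frac{\partial A}{\partial(\operatorname{Im}\zeta)}(x)=-\frac{2s}{s^2-x^2}\,(1-kt_1t_2)<0 .
$$
Thus $A<\pi$ at the non-real points of $E^+$ near $x$, and $A$ decreases along $\Gamma$.

It follows that $A$ maps $\Gamma$ injectively into $[0,\pi]$, and maps its non-real points into $(0,\pi)$. Since $\Lambda(\bar\zeta)=\overline{\Lambda(\zeta)}$, the function $\Lambda$ is injective on the union of $\Gamma$ and its mirror image. $\square$

To interpret $\ell_2$, assume that $z_2w_2\ne0$ and normalize the points so that
$$
z_1=0,\qquad z_2>0,\qquad w_1\ge0.\tag{9}
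$$
Put $u:=(0,z_2^m)$ and $v_\vartheta:=(w_1,|w_2|^me^{i\vartheta})$. Recall that
$$
1-\ell_{\mathbb B_2}(u,v)^2=\frac{(1-\|u\|^2)(1-\|v\|^2)}{|1-\langle u,v\rangle|^2}.
$$
Comparing this with (5), we see that
$$
\ell_{\mathbb B_2}(u,v_\vartheta)\ \text{ increases strictly with }|\vartheta|\in[0,\pi],\ \text{ and equals }\ell_2\text{ for }\vartheta=m\operatorname{Arg}w_2 .\tag{10}
$$

**Lemma 9.** *If $m<1$, then $\ell_{\mathcal E(1,m)}(z,w)\le\ell_2$ for all $z\neq w$.*

*Proof.* Both sides are continuous, so we may assume that $z_2w_2\ne0$ and that (9) holds. Put $b:=z_2^m$ and $\sigma:=\ell_2$. The complex geodesic of $\mathbb B_2$ with $\psi(0)=(0,b)$ and $\psi(\sigma)=(w_1,w_2^m)$ has the form
$$
\psi(\lambda)=\Big(\frac{\sqrt{1-b^2}\,\eta_1\lambda}{1+b\eta_2\lambda},\ \frac{b+\eta_2\lambda}{1+b\eta_2\lambda}\Big),\qquad\|\eta\|=1 .
$$
If $\eta_2\notin\mathbb R$, then $\psi_2$ is non-real on $(0,\sigma]$. If $\eta_2\in\mathbb R$, then $\psi_2$ is real and monotone on $[0,\sigma]$. Its end values are then positive, because $|m\operatorname{Arg}w_2|<\pi$. In both cases the principal logarithm of $\psi_2$ is continuous on $[0,\sigma]$.

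Write $\psi_2=BG$, where $G$ has no zeros in $E$ and either $B\equiv1$ or $B\in\operatorname{Aut}E$. Choose continuous logarithms of $G$ on $E$ and of $B$ on $[0,\sigma]$ whose sum is the principal logarithm of $\psi_2$ on $[0,\sigma]$.

No local branch of $\tau\mapsto\tau^{1/m}$ on $E\setminus\{0\}$ increases the Poincaré metric of $E$. Indeed, for $|\tau|=e^{-y}$ this is the inequality $\frac1m\sinh y\le\sinh\frac ym$. So if $B\in\operatorname{Aut}E$, the path $B^{1/m}|_{[0,\sigma]}$ has Poincaré length at most that of $[0,\sigma]$. Hence there is a holomorphic $g:E\to\bar E$ which agrees with $B^{1/m}$ at $0$ and at $\sigma$. For $B\equiv1$ this is trivial.

The disc $\varphi:=(\psi_1,gG^{1/m})$ satisfies $\varphi(0)=z$ and $\varphi(\sigma)=w$. Also $|\varphi_1|^2+|\varphi_2|^{2m}\le1$ almost everywhere on $\partial E$. By the maximum principle, $\varphi(E)\subset\mathcal E(1,m)$. $\square$

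*Proof of Theorem 4.* The case $z_2=w_2=0$ follows from the retraction $z\mapsto(z_1,0)$. Assume from now on that $(z_2,w_2)\ne(0,0)$. Every solution of (3) gives the disc $\lambda\mapsto\Phi_\zeta^{-1}(\lambda q)$ through $z$ and $w$, so that
$$
\ell\le\ell_1.\tag{11}
$$
Let $\varphi$ be any disc realizing $\ell$. We distinguish two cases.

*Case 1: $\varphi_2$ has a zero.* After a reparametrization, $\varphi(0)=(\zeta,0)$ for some $\zeta\in E$. The disc $\Phi_\zeta\circ\varphi$ vanishes at $0$, and it is extremal for nodes $\lambda_1,\lambda_2$ which $\varphi$ maps to $z,w$.

If its first component vanishes identically, then the second one is extremal in $E$, and hence is a rotation. Otherwise Theorem 1 applies and forces $r_1=r_2=1$ and $\alpha_1=\alpha_2=\alpha_0=0$. In both situations $\Phi_\zeta(\varphi(\lambda))=\lambda q$ with $q\in\partial\mathcal E(1,m)$ and $q_2\ne0$. Thus $\zeta$ solves (3), and $\ell=\ell_1$ for this $\zeta$.

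With $c:=|q_2|^{2m}$ we have
$$
\rho(\zeta,z_1)\rho(\zeta,w_1)=(1-c)|\lambda_1\lambda_2| .
$$
If $m<\frac12$, then (4) follows from Corollary 3 when $c<1$, and it is trivial when $c=1$.

*Case 2: $\varphi_2$ has no zeros.* We may assume that (9) holds, that $\varphi(0)=z$ and that $\varphi(\ell)=w$. Then $\varphi_1\not\equiv0$, since otherwise $\varphi_2$ would be an automorphism of $E$. By Theorem 1, $\varphi_2=\chi_2^{1/m}$. The disc $\psi:=(\varphi_1,\chi_2)$ maps $E$ into $\mathbb B_2$, with $\psi(0)=u$ and $\psi(\ell)=v_\vartheta$, where
$$
\vartheta:=\operatorname{Arg}(1-\bar\alpha_2\ell)-\operatorname{Arg}(1-\bar\alpha_0\ell)\in(-\pi,\pi).
$$
The number $\vartheta/m$ is an argument of $w_2$, so $m|\operatorname{Arg}w_2|\le|\vartheta|$. By (10),
$$
\ell\ge\ell_{\mathbb B_2}(u,v_\vartheta)\ge\ell_2.\tag{12}
$$
If $m<1$, Lemma 9 gives $\ell=\ell_2$. If $m\ge1$, then $|\vartheta/m|<\pi$, so $\vartheta=m\operatorname{Arg}w_2$. Moreover, $\psi$ satisfies (6) by (2) and (7), with a positive constant because $\psi(0)\in\mathbb B_2$. Its own matrix $M$ is singular, so $\psi$ is extremal in $\mathbb B_2$ by Lemma 7. Again $\ell=\ell_2$.

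Now let $m<\frac12$. If the system (3), (4) has no solution, then Case 1 is impossible and $\ell=\ell_2$. If it has a solution, this solution is unique by Lemma 8, and the two cases show that $\ell\in\{\ell_1,\ell_2\}$. Together with (11) and Lemma 9 this proves (i).

Let $m\ge\frac12$. Then $\mathcal E(1,m)$ is convex and balanced, so each disc $\lambda\mapsto\lambda q$ has a linear left inverse. Hence $\ell=\ell_1$ for every solution of (3). If (3) has no solution, we are in Case 2 and $\ell=\ell_2$. This proves (ii). $\square$

*Proof of Corollary 5.* (i) Put $z=\lambda_1q$ and $w=\lambda_2q$. Then $\zeta=0$ solves (3), and the first inequality in the statement is (4). It is necessary by Corollary 3. Assume that it holds. Then $\ell_1=\rho(\lambda_1,\lambda_2)$, and by Theorem 4 the disc is extremal if and only if $\ell_1\le\ell_2$.

Let $s:=\lambda_1\bar\lambda_2$ and $\tau:=(1-c)s$. Then $k|\tau|\le1$ and $\omega(z,w)=c^{1/m}s(1-\tau)^{-1/m}$. For fixed $|\tau|>0$, the derivative of $\operatorname{Arg}\tau-\frac1m\operatorname{Arg}(1-\tau)$ with respect to $\operatorname{Arg}\tau$ is
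$$
\operatorname{Re}\frac{1+k\tau}{1-\tau}\ge\frac{(1-k|\tau|)(1+|\tau|)}{|1-\tau|^2}\ge0 .
$$
So this function increases from $-\pi$ to $\pi$, and it is the principal argument of $\omega(z,w)$. Therefore
$$
(1-\tau)\big(1-\omega(z,w)^m\big)=1-(1-c)s-cs^m=(1-s)K(s),
$$
which is also true for $s=0$. The same identity holds for the pairs $(z,z)$ and $(w,w)$, where no question of branches arises. Now (5) gives
$$
\frac{1-\ell_2^2}{1-\ell_1^2}=\frac{K(|\lambda_1|^2)K(|\lambda_2|^2)}{|K(s)|^2},
$$
and (i) follows.

(ii) If $z_2=w_2=0$, the first component of an extremal disc is an automorphism of $E$, so the disc is the first axis. In all other cases, Lemma 8 shows that Case 1 of the preceding proof yields at most one disc.

In Case 2 equality holds throughout (12). So $|\vartheta|=m|\operatorname{Arg}w_2|$, and $\psi$ is the unique geodesic of the ball through $u$ and $v_\vartheta$. Since $\vartheta/m$ is an argument of $w_2$, this determines $\varphi$ unless $w_2<0$, that is, unless $\omega(z,w)<0$. If $w_2<0$, the two possibilities $\vartheta=\pm m\pi$ are interchanged by $\varphi(\lambda)\mapsto\overline{\varphi(\bar\lambda)}$. Then Case 2 yields either no disc or exactly two. This proves the upper bounds.

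Finally, fix $b>0$ with $b^{2m}<1-\frac1k$. Consider $z=(s,b)$ and $w=-z$ for $s\in I:=[0,\sqrt{1-b^{2m}})$. Then $\omega(z,w)<0$. For $i=1,2$ let $I_i$ be the set of $s\in I$ for which Case $i$ yields an extremal disc, so that $I=I_1\cup I_2$.

The system (3), (4) is now invariant under $\zeta\mapsto-\zeta$. By Lemma 8 its only possible solution is $\zeta=0$. Hence $s\in I_1$ exactly when the linear disc through $z$ and $w$ is extremal. The set $I_1$ is therefore closed in $I$, by the continuity of the Lempert function. It contains $0$, and by (4) it contains no $s$ with $ks^2>1$. By the choice of $b$, it follows that $I_2\neq\emptyset$. The set $I_2$ is closed in $I$ by tautness and Hurwitz's theorem.

Since $I$ is connected, there is an $s\in I_1\cap I_2$. For this $s$ there are exactly three extremal discs. $\square$

*Proof of Corollary 6.* In a taut domain, the Lempert function of two points is at most $\sigma$ if and only if some disc takes these values at $0$ and $\sigma$. If $H=0$, both conditions reduce to $\rho(b,w_n)\le\sigma$. So let $H>0$.

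Suppose that $(\lambda g_1,\dots,\lambda g_{n-1},\varphi_n)$ is such a disc for $z,w$. The function $U:=\sum_{j<n}|g_j|^{2p_j}$ is bounded and not identically zero, and $\log U$ is subharmonic. Let $G$ be an outer function with $|G|^2=U$ almost everywhere on $\partial E$. Then $|G(\sigma)|^2\ge U(\sigma)=H^2/\sigma^2$. By the maximum principle,
$$
\Big(\frac{H\lambda\,G}{\sigma\,G(\sigma)},\ \varphi_n\Big)
$$
is a disc in $\mathcal E(1,p_n)$ with the required values.

Conversely, let $(\lambda g,\varphi_n)$ be such a disc for $(0,b)$ and $(H,w_n)$, and let $G$ be the outer factor of $g$. Then $|G(\sigma)|\ge H/\sigma$. Put
$$
\varphi_j(\lambda):=\frac{\lambda w_j}\sigma\Big(\frac{G(\lambda)}{G(\sigma)}\Big)^{1/p_j},\qquad j<n,
$$
with the branch of the power equal to $1$ at $\sigma$. Then $\sum_{j<n}|\varphi_j|^{2p_j}\le|g|^2$ almost everywhere on $\partial E$. So $\varphi$ maps $E$ into $\mathcal E(p)$, with $\varphi(0)=z$ and $\varphi(\sigma)=w$. $\square$
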